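\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^{n}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Gr}{{\rm G}(n,m)}
\newcommand{\Rad}{{\rm R}_m}
\newcommand{\LC}{{\rm LC}_o}
\newcommand{\Aeu}{\widetilde{A}^{e}_{m,q}}
\newcommand{\Asp}{\widetilde{A}^{s}_{m,q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Centro-sectional measures via the epigraph]{Centro-sectional measures via polar coordinates on the epigraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification}: 52A40 (52A38, 26B25)\\
\emph{Keywords}: Log-concave functions; Centro-sectional measures; Minkowski problem; Wulff shapes}

\begin{document}

\begin{abstract}
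B\"or\"oczky, Hu and Liu recently computed the first variation of the centro-sectional functionals of a log-concave function, and characterized the resulting pairs of measures in the even case. We give short proofs of both theorems for all $q\in\R$ and $m=1,\ldots,n-1$. Both rest on one variational formula, obtained by dominated convergence in polar coordinates centered at an interior point of the epigraph. The argument also removes the hypotheses that the function is maximal at the origin and that the perturbing function is positive there.
\end{abstract}
\maketitle

\section{Introduction}

A Minkowski-type problem asks for a convex body with a prescribed geometric measure. Since Aleksandrov's work on the surface area measure, the usual solution has two parts: one identifies the measure as the derivative of a functional, and then solves an extremal problem for that functional (see Schneider \cite{S14}). In Lutwak's dual theory \cite{L75}, this program was carried out by Huang, Lutwak, Yang, Zhang \cite{HLYZ16}. Cai, Leng, Wu, Xi \cite{CLWX26} extended it to the moments of the volumes of central sections; see B\"or\"oczky, Liu, You \cite{BLY26} for the $L_p$ version.

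For log-concave functions, the derivative consists of a measure on $\Rn$ and a measure on $S^{n-1}$. The theory for the integral is due to Colesanti, Fragal\`a \cite{CF13}, Cordero-Erausquin, Klartag \cite{CK15}, Rotem \cite{R22,R23} and Falah, Rotem \cite{FR26}, and its dual counterpart was initiated by Huang, Liu, Xi, Zhao \cite{HLXZ24}. The centro-sectional case was recently treated by B\"or\"oczky, Hu, Liu \cite{BHL26}. Our aim is to give simpler proofs of the two main theorems of \cite{BHL26}.

Throughout, $q\in\R$ and $m\in\{1,\ldots,n-1\}$. For a log-concave $f$ on $\Rn$, let $D_f=\{f>0\}$. We write $\LC$ for the family of upper semicontinuous log-concave $f$ with $0<\int_{\Rn}f<\infty$ and $o\in{\rm int}\,D_f$. Let $d\xi$ be the Haar probability measure on the Grassmannian $\Gr$, and let $\Rad f(\xi)=\int_\xi f\,d\HH^m$ be the Radon transform. The centro-sectional functionals of $f\in\LC$ are
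$$
\widetilde{\Psi}_{m,q}(f)=\int_{\Gr}(\Rad f)^q\,d\xi\quad(q\neq0),\qquad
\widetilde{\Psi}_{m,0}(f)=\int_{\Gr}\log \Rad f\,d\xi.
$$
They are differentiated along the sup-convolution
$$
(f\oplus t\cdot g)(x)=\sup_{y\in\Rn}f(x-ty)g(y)^t,\qquad t>0.
$$
Below, $\psi^*(y)=\sup_x(x\cdot y-\psi(x))$ is the Legendre transform of $\psi$, and $h_K(y)=\sup_{x\in K}x\cdot y$ is the support function of $K$.

\begin{theorem}
\label{thm-variation}
For $f\in\LC$, the measures $\Aeu(f,\cdot)$ and $\Asp(f,\cdot)$ of Definition~\ref{def-measures} are finite. If $g=e^{-\psi}\not\equiv0$ is an upper semicontinuous log-concave function with compact support, and $q\neq0$, then
\begin{multline*}
\lim_{t\to0^+}\frac{\widetilde{\Psi}_{m,q}(f\oplus t\cdot g)-\widetilde{\Psi}_{m,q}(f)}{t}\\
=q\int_{\Rn}\psi^*\,d\Aeu(f,\cdot)+q\int_{S^{n-1}}h_{D_g}\,d\Asp(f,\cdot).
\end{multline*}
If $q=0$, then the formula holds with the two factors $q$ omitted.
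\end{theorem}

This is Theorem~1.1 of \cite{BHL26}, except that the hypotheses $f(o)=\sup f$ and $g(o)>0$ have been dropped. The measures are those of \cite{BHL26}. In their definition, $u_{D_f}$ is the exterior unit normal of $D_f$, and $\widetilde{\mathcal R}^*_m$ is the spherical dual Radon transform (cf. Section~\ref{secPrelim}).

\begin{definition}
\label{def-measures}
For $f=e^{-\varphi}\in\LC$ and $x\neq o$, let
$$
W_f(x)=\|x\|^{m-n}\left(\widetilde{\mathcal R}^*_m(\Rad f)^{q-1}\right)\left(\frac{x}{\|x\|}\right).
$$
The measure $\Aeu(f,\cdot)$ on $\Rn$ is the image under $\nabla\varphi$ of the measure $fW_f\,dx$ on ${\rm int}\,D_f$. The measure $\Asp(f,\cdot)$ on $S^{n-1}$ is the image under $u_{D_f}$ of the measure $fW_f\,d\HH^{n-1}$ on $\partial D_f$.
\end{definition}

The second result, Theorem~1.3 of \cite{BHL26}, solves the even Minkowski problem for this pair of measures.

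\begin{theorem}
\label{thm-Minkowski}
Let $\mu$ and $\nu$ be even Borel measures on $\Rn$ and $S^{n-1}$, respectively. The equations
$$
\mu=\Aeu(f,\cdot)\mbox{ \ and \ }\nu=\Asp(f,\cdot)
$$
have an even upper semicontinuous log-concave solution $f$ with $0<\int_{\Rn}f<\infty$ if and only if
\begin{enumerate}
\item[(i)] $0<\mu(\Rn)<\infty$, and $\mu(\Rn)=1$ in the case $q=0$;
\item[(ii)] $\int_{\Rn}\|y\|\,d\mu(y)<\infty$ and $\nu(S^{n-1})<\infty$;
\item[(iii)] no hyperplane contains ${\rm supp}\,\mu\cup{\rm supp}\,\nu$.
\end{enumerate}
\end{theorem}

The proof in \cite{BHL26} differentiates the level sets of $f$ one at a time. Near the top level, these sets may shrink to the singularity of $W_f$, and this calls for delicate estimates of moments over difference sets. The coarea formula, a pointwise derivative from \cite{R22} and a sandwich argument are then used to handle three kinds of perturbations in turn. The existence part relies on Ball's bodies and on an estimate for thin bodies from \cite{BLY26}. Level sets are also the basis of the later papers by B\"or\"oczky, Cai \cite{BC26} and Fang, Ye, Zhang \cite{FYZ26}, which concern translation invariant functionals.

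We work instead with the single convex set $E={\rm epi}\,\varphi\subset\R^{n+1}$. After multiplying $f$ by a constant, the origin is interior to $E$, and each perturbation that we need lies between the dilates $(1\pm O(t))E$. In polar coordinates, the homogeneous weight $W_f$ comes out of the radial integral, so its singularity never has to be estimated. The one-variable inequality \eqref{key} then dominates the difference quotients, shows that the measures are finite, and justifies the chain rule in the Grassmannian integral. In the extremal problem, Fatou's lemma suffices both for passing to the limit and for excluding a degenerate limit. No result of \cite{BHL26} or \cite{BLY26} is used, and we rely only on textbook facts.

Several ingredients come from earlier work. The closest is Ulivelli \cite{U25}, who treats moments of $f$ as weighted volumes of the epigraph, and perturbations as Wulff shapes. Approximating by convex bodies, he proves a two-sided formula for functions with compact domain. He also obtains a one-sided formula for moments without assuming $f(o)=\sup f$, which corresponds to $q=1$ here. Merging the two measures into one on a closed hemisphere is due to Falah, Rotem \cite{FR26}. They parametrize $\partial E$ by a curvilinear radial function, and suggest that it may lead to a general Aleksandrov lemma; for our purposes, the ordinary radial function is enough. Differentiating radial functions of Wulff shapes is the method of \cite{HLYZ16}, and Lemma~\ref{lem-radial} is their lemma adapted to epigraphs. See Schneider \cite{S23} for a weighted theory of another class of unbounded convex sets. Comparison with a rescaled copy of $f$ is used for domination in \cite{FYZ26}. Finally, the extremal problem and its coercivity bound follow \cite{CK15,FR26,BHL26}.

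The paper is arranged as follows. Section~\ref{secPrelim} lists the standard facts, and Section~\ref{secEpigraph} transfers the measures to the epigraph. The variational formula is established in Section~\ref{secVariation}. Theorems~\ref{thm-variation} and \ref{thm-Minkowski} are deduced from it in Sections~\ref{secProof1} and \ref{secProof2}.

\section{Preliminaries}
\label{secPrelim}

Let $B^k$ be the Euclidean unit ball of $\R^k$, and let $\omega_k$ be its volume. For a bounded Borel function $\Upsilon\geq0$ on $\Gr$ and $u\in S^{n-1}$, the value $\widetilde{\mathcal R}^*_m\Upsilon(u)$ is $\frac{m\omega_m}{n\omega_n}$ times the invariant average of $\Upsilon$ over the subspaces containing $u$. For a Borel function $\theta\geq0$ on $S^{n-1}$, we have the classical duality formula
$$
\int_{\Gr}\Upsilon(\xi)\int_{S^{n-1}\cap\xi}\theta\,d\HH^{m-1}\,d\xi
=\int_{S^{n-1}}\theta\cdot\widetilde{\mathcal R}^*_m\Upsilon\,d\HH^{n-1}.
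$$
Indeed, both sides integrate $\Upsilon(\xi)\theta(u)$ against the unique ${\rm O}(n)$ invariant measure of mass $m\omega_m$ on the pairs $(u,\xi)$ with $u\in S^{n-1}\cap\xi$. Taking $\theta(u)=\int_0^\infty F(ru)r^{m-1}\,dr$ for a Borel function $F\geq0$ on $\Rn$ gives
\begin{equation}
\label{duality}
\int_{\Gr}\Upsilon\cdot\Rad F\,d\xi=\int_{\Rn}Fw_\Upsilon\,dx,\qquad
w_\Upsilon(x)=\|x\|^{m-n}\,\widetilde{\mathcal R}^*_m\Upsilon\left(\frac{x}{\|x\|}\right).
\end{equation}
We set $w_\Upsilon(o)=0$. The function $w_\Upsilon$ is even and homogeneous of degree $m-n$.

If $f=e^{-\varphi}\in\LC$, then the convex function $\varphi$ is locally Lipschitz on ${\rm int}\,D_f$, and there exist $\alpha,\beta>0$ such that (see \cite[Lemma~2.5]{CF13})
\begin{equation}
\label{coercive}
\varphi(x)\geq\alpha\|x\|-\beta\mbox{ \ for }x\in\Rn.
\end{equation}
Hence $\Rad f$ lies between two positive constants. In particular, we may take $\Upsilon=(\Rad f)^{q-1}$ in \eqref{duality}, and then $w_\Upsilon=W_f$ is positive on $\Rn\backslash\{o\}$.

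A convex set $K\subset\R^d$ with non-empty interior has a locally Lipschitz boundary, and a unique exterior unit normal $u_K(z)$ at $\HH^{d-1}$ a.e. $z\in\partial K$ (see \cite{S14}). We write $\partial'K$ for the set of these points.

Let $E\neq\R^{n+1}$ be a closed convex set in $\R^{n+1}$ with $o\in{\rm int}\,E$, and let $\Sigma_E=\{z:\lambda z\in E\ \forall\lambda\geq0\}$ be its recession cone. The map $(\lambda,z)\mapsto\lambda z$ is a bijection from $(0,\infty)\times\partial E$ onto $\R^{n+1}\backslash\Sigma_E$, with Jacobian $\lambda^n\,z\cdot u_E(z)$. Thus the area formula (see \cite[Section~3.2]{F69}) yields, for Borel $F\geq0$, the formula for polar coordinates
\begin{equation}
\label{polar}
\int_{\R^{n+1}\backslash\Sigma_E}F
=\int_{\partial E}\left(\int_0^\infty F(\lambda z)\lambda^n\,d\lambda\right)z\cdot u_E(z)\,d\HH^n(z).
\end{equation}

To treat all $q$ together, we use the normalization of \cite{BHL26}. For $r>0$, let $\Phi_q(r)=r^q/q$ if $q\neq0$, and $\Phi_0(r)=\log r$. Then $\Phi_q'(r)=r^{q-1}>0$, and we set $\Phi_q(0)=\lim_{r\to0^+}\Phi_q(r)\in[-\infty,\infty)$. The functional
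$$
\widetilde{\Psi}^*_{m,q}(f)=\int_{\Gr}\Phi_q(\Rad f)\,d\xi
$$
equals $\widetilde{\Psi}_{m,q}(f)/q$ if $q\neq0$, and $\widetilde{\Psi}_{m,0}(f)$ if $q=0$.

\section{Epigraphs and the centro-sectional measures}
\label{secEpigraph}

Points of $\R^{n+1}=\Rn\times\R$ are written as $z=(x,s)$. Points of the closed lower hemisphere $S^n_-\subset S^n$ are written as $v=(y,-\tau)$, where $\tau\geq0$. Functions on $S^n_-$ are extended one-homogeneously to the closed lower half-space. A set, function or measure in $\R^{n+1}$ is called \emph{symmetric} if it is invariant under $(x,s)\mapsto(-x,s)$. The Wulff shape of $h:S^n_-\to(-\infty,\infty]$ is
$$
[h]=\{z\in\R^{n+1}:z\cdot v\leq h(v)\ \forall v\in S^n_-\}.
$$
It is closed and convex, and upward translations map it into itself.

To an upper semicontinuous log-concave $f=e^{-\varphi}\not\equiv0$, we associate the closed convex set $E_f=\{(x,s):s\geq\varphi(x)\}$. Its support function is lower semicontinuous, and is infinite on $S^n\backslash S^n_-$. Therefore $E_f=[h_{E_f}]$, and all exterior unit normals of $E_f$ lie in $S^n_-$. By definition,
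\begin{equation}
\label{support}
h_{E_f}(y,-1)=\varphi^*(y)\mbox{ \ and \ }h_{E_f}(y,0)=h_{D_f}(y).
\end{equation}

Following \cite{FR26}, we encode Borel measures $\mu$ on $\Rn$ and $\nu$ on $S^{n-1}$ by the measure $\sigma$ on $S^n_-$ such that
\begin{equation}
\label{encode}
\int_{S^n_-}\eta\,d\sigma=\int_{\Rn}\eta(y,-1)\,d\mu(y)+\int_{S^{n-1}}\eta(u,0)\,d\nu(u)
\end{equation}
for Borel $\eta\geq0$. On the equator, $\sigma$ is $\nu$. On the open hemisphere, it is the image of $\sqrt{1+\|y\|^2}\,d\mu(y)$ under the homeomorphism $y\mapsto(y,-1)/\sqrt{1+\|y\|^2}$. Hence $\sigma$ determines $(\mu,\nu)$, it is symmetric if $\mu$ and $\nu$ are even, and $\int\tau\,d\sigma=\mu(\Rn)$. It is finite if and only if $\mu$, $\nu$ and the first moment of $\mu$ are finite. Moreover, ${\rm supp}\,\mu\cup{\rm supp}\,\nu$ lies in no linear hyperplane if and only if
\begin{equation}
\label{spanning}
\int_{S^n_-}|p\cdot y|\,d\sigma>0\mbox{ \ for all }p\in S^{n-1}.
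\end{equation}
For $f\in\LC$, let $\sigma_f$ be the measure encoding $\Aeu(f,\cdot)$ and $\Asp(f,\cdot)$.

\begin{lemma}
\label{lem-measure}
If $f\in\LC$, $E=E_f$ and $\eta\geq0$ is a Borel function on $S^n_-$, then
\begin{align}
\label{sigmaf}
\int_{S^n_-}\eta\,d\sigma_f&=\int_{\partial E}\eta(u_E(z))\,W_f(x)e^{-s}\,d\HH^n(z),\\
\label{mass}
\Aeu(f,\Rn)&=\int_{\Gr}(\Rad f)^q\,d\xi.
\end{align}
In addition, $\sigma_f$ satisfies \eqref{spanning}.
\end{lemma}
\begin{proof}
Let $f=e^{-\varphi}$. The boundary of $E$ is the disjoint union of the graph of $\varphi$ over ${\rm int}\,D_f$ and the wall $\{(x,s):x\in\partial D_f,\ s\geq\varphi(x)\}$. On the graph, we have a.e.
$$
u_E=\frac{(\nabla\varphi,-1)}{\sqrt{1+\|\nabla\varphi\|^2}},\qquad
d\HH^n=\sqrt{1+\|\nabla\varphi\|^2}\,dx,\qquad e^{-s}=f(x).
$$
On the wall, we have $u_E=(u_{D_f},0)$ a.e., $d\HH^n=d\HH^{n-1}(x)\,ds$, and $\int_{\varphi(x)}^\infty e^{-s}\,ds=f(x)$. The two parts thus give the two terms of \eqref{encode}, proving \eqref{sigmaf}. Formula \eqref{mass} is \eqref{duality} with $F=f$ and $\Upsilon=(\Rad f)^{q-1}$.

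Let $p\in S^{n-1}$. By \eqref{coercive}, each line parallel to $(p,0)$ that meets $E$ also meets $\partial E$. Hence the projection of $\partial E$ to $(p,0)^\bot$ has positive $\HH^n$ measure, and the area formula gives $\int_{\partial E}|(p,0)\cdot u_E|\,d\HH^n>0$. Since $W_f(x)e^{-s}>0$ a.e. on $\partial E$, \eqref{spanning} follows from \eqref{sigmaf}.
\end{proof}

\section{A variational formula as $t\to0$}
\label{secVariation}

In this section, we fix $f\in\LC$ and a continuous $\eta:S^n_-\to\R$, and set
$$
E=E_f\mbox{ \ and \ }E_t=[h_E+t\eta].
$$

\begin{lemma}
\label{lem-radial}
Assume that $rB^{n+1}\subset E$ and that $|\eta|\leq\gamma r$ on $S^n_-$, where $r,\gamma>0$. If $\gamma|t|\leq\frac12$, then
\begin{equation}
\label{sandwich}
(1-\gamma|t|)E\subset E_t\subset(1+\gamma|t|)E,
\end{equation}
and hence $\varrho_t(z)=\max\{\lambda\geq0:\lambda z\in E_t\}$ satisfies $|\varrho_t(z)-1|\leq\gamma|t|$ for $z\in\partial E$. If $z\in\partial'E$ and $u=u_E(z)$, then
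\begin{equation}
\label{radial-der}
\lim_{t\to0}\frac{\varrho_t(z)-1}{t}=\frac{\eta(u)}{z\cdot u}.
\end{equation}
\end{lemma}
\begin{proof}
As $h_E\geq r$ on $S^n_-$, we have $|\eta|\leq\gamma h_E$, which gives \eqref{sandwich}.

Write $\varrho_t=\varrho_t(z)$. The function $v\mapsto h_E(v)+t\eta(v)-\varrho_t\,z\cdot v$ is non-negative and lower semicontinuous on the compact set $S^n_-$. Its minimum is zero, since otherwise $\varrho_t$ could be increased. Thus there is a $v_t\in S^n_-$ with
$$
h_E(v_t)+t\eta(v_t)=\varrho_t\,z\cdot v_t.
$$
By lower semicontinuity, any accumulation point $v$ of $v_t$ as $t\to0$ satisfies $h_E(v)\leq z\cdot v$, so it is an exterior normal at $z$. Therefore $v_t\to u$, and $z\cdot v_t\to z\cdot u\geq r$. Now $z\cdot v_t\leq h_E(v_t)$ and $\varrho_t\,z\cdot u\leq h_E(u)+t\eta(u)=z\cdot u+t\eta(u)$ imply for small $|t|$ that
$$
\frac{t\eta(v_t)}{z\cdot v_t}\leq\varrho_t-1\leq\frac{t\eta(u)}{z\cdot u},
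$$
and \eqref{radial-der} follows.
\end{proof}

\begin{prop}
\label{prop-variation}
The measure $\sigma_f$ is finite. For small $|t|$, there exists $f_t\in\LC$ with $E_{f_t}=E_t$, and
\begin{equation}
\label{variation}
\lim_{t\to0}\frac{\widetilde{\Psi}^*_{m,q}(f_t)-\widetilde{\Psi}^*_{m,q}(f)}{t}=\int_{S^n_-}\eta\,d\sigma_f.
\end{equation}
\end{prop}
\begin{proof}
Replacing $f$ by $cf$ for $c>0$ translates $E$ and every $E_t$ by $(o,-\log c)$, and multiplies $\sigma_f$ and the difference quotient in \eqref{variation} by $c^q$. We may therefore assume that $f(o)>1$. Then $o\in{\rm int}\,E$, and we take $r$, $\gamma$ and $t$ as in Lemma~\ref{lem-radial}. The Wulff shape $E_t$ lies between $\frac12E$ and $\frac32E$, and $\lambda E$ corresponds to the function $f(x/\lambda)^\lambda$ in $\LC$. Hence $E_t=E_{f_t}$ for some $f_t\in\LC$.

\medskip
\noindent{\bf Step 1.} \emph{Linear functionals of $\Rad f_t$.}

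Let $\Upsilon\geq0$ be a bounded Borel function on $\Gr$, let $w=w_\Upsilon$, and consider the measure $d\kappa=w(x)\,z\cdot u_E(z)\,d\HH^n(z)$ on $\partial E$. We have $\Sigma_E\subset E_t$ by \eqref{sandwich}, and $w(\lambda x)\lambda^n=\lambda^mw(x)$. Thus \eqref{duality}, Fubini's theorem and \eqref{polar} yield
\begin{align}
\nonumber
\int_{\Gr}\Upsilon\cdot\Rad f_t\,d\xi&=\int_{E_t}w(x)e^{-s}\,dz\\
\label{polar-ft}
&=\int_{\Sigma_E}w(x)e^{-s}\,dz+\int_{\partial E}\int_0^{\varrho_t(z)}\lambda^me^{-\lambda s}\,d\lambda\,d\kappa(z).
\end{align}
For $P(s)=\int_0^1\theta^me^{-\theta s}\,d\theta$, the case $t=0$ shows that
\begin{equation}
\label{majorant}
\int_{\partial E}P(s)\,d\kappa\leq\int_{\Gr}\Upsilon\cdot\Rad f\,d\xi<\infty.
\end{equation}
On $E$ we have $s\geq-\beta$ (cf. \eqref{coercive}), so $e^{-\lambda s}\leq e^{2\beta}e^{-\theta s}$ whenever $0\leq\theta\leq\frac12\leq\lambda\leq\frac32$. Multiplying by $\theta^m$ and integrating over $\theta\in[0,\frac12]$, we find a constant $C$, depending only on $m$ and $\beta$, such that
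\begin{equation}
\label{key}
\lambda^me^{-\lambda s}\leq CP(s)\mbox{ \ for }\lambda\in\left[\tfrac12,\tfrac32\right]\mbox{ and }s\geq-\beta.
\end{equation}
Subtracting from \eqref{polar-ft} its value at $t=0$ gives
$$
\int_{\Gr}\Upsilon\cdot(\Rad f_t-\Rad f)\,d\xi=\int_{\partial E}\int_1^{\varrho_t(z)}\lambda^me^{-\lambda s}\,d\lambda\,d\kappa(z).
$$
By \eqref{key}, the inner integral is at most $C\gamma|t|P(s)$ in absolute value. We deduce from \eqref{majorant}, and then from \eqref{radial-der} and dominated convergence, that
\begin{align}
\label{linear-bound}
\left|\int_{\Gr}\Upsilon\cdot(\Rad f_t-\Rad f)\,d\xi\right|&\leq C\gamma|t|\int_{\Gr}\Upsilon\cdot\Rad f\,d\xi,\\
\label{linear-limit}
\lim_{t\to0}\int_{\Gr}\Upsilon\cdot\frac{\Rad f_t-\Rad f}{t}\,d\xi&=\int_{\partial E}\eta(u_E(z))\,w(x)e^{-s}\,d\HH^n(z).
\end{align}
Moreover, $z\cdot u_E(z)\geq r$ and \eqref{key} with $\lambda=1$ give
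$$
\int_{\partial E}w(x)e^{-s}\,d\HH^n(z)\leq\frac Cr\int_{\partial E}P(s)\,d\kappa<\infty.
$$
For $w=W_f$, this says that $\sigma_f$ is finite (cf. \eqref{sigmaf}).

\medskip
\noindent{\bf Step 2.} \emph{The chain rule.}

Since $C$ does not depend on $\Upsilon$, we may apply \eqref{linear-bound} to all indicator functions of Borel sets. It follows for each $t$ that $|\Rad f_t-\Rad f|\leq C\gamma|t|\,\Rad f$ a.e. on $\Gr$. As $\Rad f$ lies between two positive constants, Taylor's formula for $\Phi_q$ yields
$$
\widetilde{\Psi}^*_{m,q}(f_t)-\widetilde{\Psi}^*_{m,q}(f)=\int_{\Gr}(\Rad f)^{q-1}(\Rad f_t-\Rad f)\,d\xi+O(t^2).
$$
Now \eqref{variation} follows from \eqref{linear-limit} with $\Upsilon=(\Rad f)^{q-1}$ and from \eqref{sigmaf}.
\end{proof}

\section{The proof of Theorem~\ref{thm-variation}}
\label{secProof1}

\begin{proof}[Proof of Theorem~\ref{thm-variation}]
The two measures are finite because $\sigma_f$ is finite.

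We check that $\eta=h_{E_g}$ is continuous on $S^n_-$. The set $D_g$ is bounded, and $\psi\geq-b$ for some $b\in\R$. Hence
$$
\eta(y,-\tau)\leq h_{D_g}(y)+b\tau\mbox{ \ for }\tau\geq0,
$$
where the right hand side is continuous, and equality holds if $\tau=0$. Thus $\eta$ is upper semicontinuous at the points with $\tau=0$, and as a support function, it is also lower semicontinuous. On the open half-space $\tau>0$, it is finite and convex, and therefore continuous.

Let $t>0$. Since $f$ and $g$ are upper semicontinuous and $g$ has compact support, the supremum defining $f\oplus t\cdot g$ is attained and is an upper semicontinuous function. Consequently,
$$
E_{f\oplus t\cdot g}=E_f+tE_g=[h_{E_f}+t\eta].
$$
So $f\oplus t\cdot g$ is the function $f_t$ of Proposition~\ref{prop-variation}. By \eqref{support} and \eqref{encode}, the right hand side of \eqref{variation} is
$$
\int_{\Rn}\psi^*\,d\Aeu(f,\cdot)+\int_{S^{n-1}}h_{D_g}\,d\Asp(f,\cdot).
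$$
This is the statement if $q=0$, and we multiply by $q$ if $q\neq0$.
\end{proof}

\section{The extremal problem and the proof of Theorem~\ref{thm-Minkowski}}
\label{secProof2}

Let $\mathcal F$ be the family of even upper semicontinuous log-concave $f$ with $0<\int_{\Rn}f<\infty$. For such an $f$, the convex set $D_f=-D_f$ has non-empty interior, so $\mathcal F\subset\LC$. Let
$$
\Lambda(f)=\frac1q\log\widetilde{\Psi}_{m,q}(f)\mbox{ \ if }q\neq0,\qquad
\Lambda(f)=\widetilde{\Psi}_{m,0}(f)\mbox{ \ if }q=0.
$$
Thus $e^{\Lambda(f)}$ is the $q$-th mean of $\Rad f$; that is, $\Phi_q(e^{\Lambda(f)})=\widetilde{\Psi}^*_{m,q}(f)$.

\begin{prop}
\label{prop-minimizer}
Let $\sigma$ be a finite Borel measure on $S^n_-$ that satisfies \eqref{spanning} and $a=\int\tau\,d\sigma>0$. Then the functional
$$
J(f)=\int_{S^n_-}h_{E_f}\,d\sigma-a\Lambda(f)\in(-\infty,\infty]
$$
satisfies $J(\lambda f)=J(f)$ for $\lambda>0$, and attains a finite minimum on $\mathcal F$.
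\end{prop}
\begin{proof}
Multiplying $f$ by $\lambda$ adds $\tau\log\lambda$ to $h_{E_f}$ and $\log\lambda$ to $\Lambda(f)$, so it does not change $J$. Hence there is a minimizing sequence $f_k=e^{-\varphi_k}\in\mathcal F$ with $\varphi_k(o)=0$ and $J(f_k)\leq J(\mathbf 1_{B^n})<\infty$. Being even and convex, $\varphi_k$ is non-negative. Let $E_k=E_{f_k}$ and $G_k=\int h_{E_k}\,d\sigma<\infty$, where $h_{E_k}\geq0$ as $o\in E_k$.

\medskip
\noindent{\bf Step 1.} \emph{Uniform bounds.}

By \eqref{spanning} and compactness, there is a $c>0$ such that $\int|x\cdot y|\,d\sigma\geq c\|x\|$ for $x\in\Rn$. If $x\in D_{f_k}$, then $(\pm x,\varphi_k(x))\in E_k$, and hence $|x\cdot y|\leq h_{E_k}(y,-\tau)+\tau\varphi_k(x)$. Integration against $\sigma$ gives
$$
c\|x\|\leq G_k+a\varphi_k(x)\leq(G_k+a)(1+\varphi_k(x)).
$$
Thus $f_k(x)\leq\exp\big(1-\frac{c\|x\|}{G_k+a}\big)$ on $\Rn$, and $\Rad f_k\leq C_1(G_k+a)^m$ with $C_1$ independent of $k$. It follows that
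$$
G_k-J(\mathbf 1_{B^n})\leq a\Lambda(f_k)\leq a\log C_1+am\log(G_k+a).
$$
Therefore $G_k$ and $\Lambda(f_k)$ are bounded, and there is an $\alpha>0$ such that
\begin{equation}
\label{uniform}
f_k(x)\leq e^{1-\alpha\|x\|}\mbox{ \ for all $k$ and $x\in\Rn$}.
\end{equation}

\medskip
\noindent{\bf Step 2.} \emph{Passing to the limit.}

We use the usual selection argument for closed sets. The functions ${\rm dist}(\cdot,E_k)$ are $1$-Lipschitz and vanish at $o$. By the Arzel\`a--Ascoli theorem, after taking a subsequence, they converge pointwise to a continuous function $d$, and we may also assume that $\Lambda(f_k)\to\ell\in\R$. Like the distance functions, $d$ is non-negative, convex, symmetric and non-increasing in $s$. Each point of $E=\{d=0\}$ is the limit of points $z_k\in E_k$, and each point outside $E$ lies outside $E_k$ for large $k$. Together with \eqref{uniform}, these facts show that $E=E_f$ for an even upper semicontinuous log-concave $f$ with $f(x)\leq e^{1-\alpha\|x\|}$, and that
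$$
h_E\leq\liminf_{k\to\infty}h_{E_k}\mbox{ \ and \ }\limsup_{k\to\infty}f_k\leq f\mbox{ \ at every point}.
$$
Fatou's lemma gives $\int h_E\,d\sigma\leq\liminf G_k$. Thanks to \eqref{uniform}, it also gives $\limsup\Rad f_k\leq\Rad f$ on $\Gr$. Since $\Phi_q$ is continuous and increasing, and the functions $\Phi_q(\Rad f_k)$ have a common upper bound, a third application yields
\begin{equation}
\label{usc}
\Phi_q(e^\ell)=\lim_{k\to\infty}\int_{\Gr}\Phi_q(\Rad f_k)\,d\xi\leq\int_{\Gr}\Phi_q(\Rad f)\,d\xi.
\end{equation}
If $\int_{\Rn}f=0$, then $\Rad f=0$ a.e. by \eqref{duality} with $\Upsilon=1$, and \eqref{usc} contradicts $\Phi_q(e^\ell)>\Phi_q(0)$. Hence $f\in\mathcal F$, and \eqref{usc} says that $\Lambda(f)\geq\ell$. We conclude that $J(f)\leq\liminf J(f_k)$, so $f$ is a minimizer and $J(f)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Minkowski}]
A hyperplane containing the support of a non-zero even measure passes through $o$, so only linear hyperplanes matter in (iii). The necessity of (i) and (iii) follows from Lemma~\ref{lem-measure}, and that of (ii) from the finiteness of $\sigma_f$ in Proposition~\ref{prop-variation}.

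Conversely, assume (i)--(iii). The measure $\sigma$ encoding $(\mu,\nu)$ is finite and symmetric, it satisfies \eqref{spanning}, and $a=\mu(\Rn)>0$. Let $f\in\mathcal F$ be a minimizer provided by Proposition~\ref{prop-minimizer}. If $q\neq0$, then we multiply $f$ by a constant so that $\widetilde{\Psi}_{m,q}(f)=a$. If $q=0$, then $a=1$ by (i).

Let $\eta$ be a symmetric continuous function on $S^n_-$, and let $f_t$ be as in Proposition~\ref{prop-variation}. Then $f_t\in\mathcal F$ and $h_{E_{f_t}}\leq h_{E_f}+t\eta$ on $S^n_-$. For every $q$, the normalization and \eqref{variation} show that $a\Lambda(f_t)$ has derivative $\int\eta\,d\sigma_f$ at $t=0$. Hence
$$
0\leq J(f_t)-J(f)\leq t\left(\int_{S^n_-}\eta\,d\sigma-\int_{S^n_-}\eta\,d\sigma_f\right)+o(|t|).
$$
As $t$ may have either sign, the two integrals are equal. The measure $\sigma_f$ is symmetric by \eqref{sigmaf}, and finite symmetric measures are determined by the integrals of symmetric continuous functions. Therefore $\sigma=\sigma_f$; that is, $\mu=\Aeu(f,\cdot)$ and $\nu=\Asp(f,\cdot)$.
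\end{proof}

\end{document}
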